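\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\DN}{\Delta N_{\rm eff}}

\title{Degenerate Right-handed Dirac Neutrinos and the Maximal Capture Rate of Cosmic Neutrino Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Primordial right-handed Dirac neutrinos add to the rate of $\nu_e+{}^3{\rm H}\to{}^3{\rm He}+e^-$ at PTOLEMY. I derive the exact maximum of this contribution at a given $\DN$, for arbitrary spectra, flavor content, lepton asymmetry and masses, and show how the decay of rotating scalar condensates reaches it. For non-relativistic neutrinos the relative enhancement is $2.21\,\DN^{3/4}$, five times the known thermal value and $2.6$ times the known nonthermal one. It amounts to $41\%$ at the current limit $\DN=0.107$. Under this limit, the Dirac rate stays below $94\%$ of the Majorana rate for either mass ordering and any lightest mass.
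\end{abstract}

\section{Introduction}

The hot big bang leaves behind a background of neutrinos as well as one of photons. The cosmic neutrino background (C$\nu$B) is so far known only through its gravitational effects. Observing it in the laboratory would test cosmology at an age of one second, and could tell whether neutrinos are Dirac or Majorana particles.

In the standard picture, the left-handed neutrinos $\nu_{\rm L}$ and their antiparticles decouple near $1~{\rm MeV}$ and keep their helicities afterwards. Today they have a temperature $T_\nu=1.945~{\rm K}=0.1676~{\rm meV}$ and a density $n_0\approx56~{\rm cm}^{-3}$ per state. They can be captured without threshold on tritium~\cite{Weinberg}, which is the aim of PTOLEMY~\cite{PTOLEMY}. With a $100~{\rm g}$ target and non-relativistic neutrinos, the rate is $\Gamma_0\approx4~{\rm yr}^{-1}$ in the Dirac case and $\Gamma_{\rm M}=2\Gamma_0$ in the Majorana case~\cite{Long}.

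A relic population of right-handed neutrinos $\nu_{\rm R}$ narrows this gap, as far as the limit on the extra effective number of neutrinos $\DN$ allows. For $\DN=0.53$, thermal production gives a Dirac rate $\Gamma_{\rm D}\approx5.1~{\rm yr}^{-1}$~\cite{Zhang,Zhou}. The degenerate spectrum proposed by Chen, Ratz and Trautner~\cite{Chen} gives $6.1~{\rm yr}^{-1}$~\cite{Huang}, the largest value that I know of from primordial $\nu_{\rm R}$. The limit has since become $\DN<0.107$ at the $95\%$ confidence level~\cite{Goldstein}, which reduces the two enhancements to $8\%$ and $16\%$. More recently, up to about $35\%$ has been obtained by changing the left-handed background itself, using large lepton flavor asymmetries and heavy neutral leptons~\cite{Akita}.

The rates in Refs.~\cite{Zhang,Zhou,Chen,Huang} assume that three neutrinos and three antineutrinos are equally populated. All six states cost energy, but antineutrinos are not captured and the three mass eigenstates are captured very unequally. Here we drop this assumption. We first present a mechanism that fills a single Fermi sphere with neutrinos only, and then prove that such spheres give the largest possible rate. Throughout, the left-handed background is standard, the right-handed one streams freely from before neutrino decoupling, and rates refer to the cosmic mean density.

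\section{Dirac Neutrinos}

Let three singlets $\nu_{i{\rm R}}$ give Dirac masses $m_i$ to the neutrinos. Their Yukawa couplings are too small to create or to thermalize a right-handed population~\cite{Zhang,Chen}, so any such population survives with redshifted momenta $p$. We write $x=p/T_\nu$, and denote by $f_i(x)$ and $\bar f_i(x)$ the occupation numbers of $\nu_{i{\rm R}}$ and of its antiparticle, averaged over directions and positions. For a general flavor density matrix these are the diagonal elements in the mass basis. The off-diagonal elements carry no energy, and they oscillate too fast to contribute to a time-averaged rate.

We will use the integrals $I_n=\int_0^\infty x^n f_{\rm FD}\,dx$ of $f_{\rm FD}=1/(e^x+1)$, namely $I_0=\ln2$, $I_1=\pi^2/12$, $I_2=3\zeta(3)/2$ and $I_3=7\pi^4/120$. One standard flavor corresponds to $2I_3$ in the energy integral. The Pauli principle and the radiation density therefore require
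\begin{equation}
0\le f_i,\ \bar f_i\le1\;,\qquad
\sum_i\int_0^\infty x^3\,(f_i+\bar f_i)\,dx\le\frac{X^4}{4}\;,\qquad
X\equiv(8I_3\,\DN)^{1/4}\;,
\label{eq:budget}
\end{equation}
where $X=1.485$ for $\DN=0.107$.

As a working example, consider a complex scalar $\phi$ with two units of lepton number and no vacuum expectation value,
\begin{equation}
{\cal L}\supset|\partial\phi|^2-M^2|\phi|^2-\frac g2\left(\phi^*\,\overline{\nu^c_{1{\rm R}}}\,\nu_{1{\rm R}}+{\rm h.c.}\right) .
\end{equation}
Its vacuum decay width is $\Gamma_\phi=g^2M/(32\pi)$. A coupling of this type was given to the inflaton in Ref.~\cite{Chen}. We choose it to involve only $\nu_{1{\rm R}}$, a choice that is radiatively stable because only the tiny Dirac Yukawa couplings can spoil it.

As the initial condition we take no $\nu_{\rm R}$ and a homogeneous rotating condensate $\phi=|\phi|e^{-iMt}$, with number density $n_\phi=2M|\phi|^2$, in a radiation-dominated Universe. Rotating condensates arise in the Affleck--Dine mechanism~\cite{AD}. The lepton number resides in fields that feel the Standard Model only through the Dirac Yukawa couplings. It is thus hidden from sphalerons and from the neutron--proton reactions, as in Dirac leptogenesis~\cite{Dick,Abel}.

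We treat $\phi$ as a classical field. It creates neutrinos in pairs of comoving momenta $\pm{\bf k}$, with $p=k/a$ for the scale factor $a$. For each pair, the empty state and the doubly occupied state form a two-level system, with energies $0$ and $2p$ and coupling $g\phi$. After the phase $e^{-iMt}$ is rotated away, its Hamiltonian is
\begin{equation}
{\cal H}_k=\begin{pmatrix}0&g|\phi|\\ g|\phi|&2p-M\end{pmatrix} .
\end{equation}
For antineutrinos $\phi$ is replaced by $\phi^*$. Their level spacing is then $2p+M$, which never vanishes, so they are not produced.

For neutrinos, the redshift drives $2p-M$ through zero exactly once, at the rate $MH$, where $H$ is the Hubble rate. When two levels with coupling $c$ cross linearly at a rate $r$, the transition probability is $1-\exp(-2\pi c^2/r)$~\cite{LZ}. The mode thus leaves the resonance with occupation
\begin{equation}
f=1-e^{-z}\;,\qquad z=\frac{2\pi g^2|\phi|^2}{MH}=\frac{32\pi^2\,\Gamma_\phi n_\phi}{M^3H}\;.
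\label{eq:LZ}
\end{equation}
As a check, the production rate is $fM^3H/(16\pi^2)$ per unit volume, which reduces to the perturbative $2\Gamma_\phi n_\phi$ for $z\ll1$.

For $z\gg1$ the mode is completely filled. The filling of a Fermi sea by scalar decays has been studied for dark matter~\cite{Bjaelde,Cho}, where an incoherent treatment saturates at $f=1/2$~\cite{Cho}. A coherent sweep is not described by that Boltzmann equation, as is also known for bosons~\cite{Moroi}.

Next we include the depletion of the condensate. Define $k_{\rm F}$ by setting $k_{\rm F}^3/(6\pi^2)$ equal to twice the initial value of $a^3n_\phi$. The mode $y=k/k_{\rm F}$ is resonant at $a=ya_*$, with $a_*=2k_{\rm F}/M$. If a fraction $u(y)$ of the condensate remains at that time, then $n_\phi=uM^3/(96\pi^2y^3)$ and $H=H_*/y^2$. Lepton number conservation and Eq.~(\ref{eq:LZ}) give
\begin{equation}
-\frac{du}{dy}=3y^2f\;,\qquad f=1-e^{-\beta u/y}\;,\qquad \beta\equiv\frac{\Gamma_\phi}{3H_*}\;,\qquad u(0)=1\;.
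\label{eq:ode}
\end{equation}
The function $u$ decreases strictly. It tends to zero, since a positive limit would make $y^2f$ non-integrable. The final number of neutrinos is therefore exactly that of a full sphere of radius $k_{\rm F}$.

Their energy $\rho$ can be compared with the energy $\rho_{\rm F}$ of that sphere without solving Eq.~(\ref{eq:ode}). From $f\le1$ we have $y\ge(1-u)^{1/3}$. From $e^z\ge1+z$ we have $1/f\le1+y/(\beta u)$. Taking $u$ as the integration variable, we find
\begin{align}
\frac{\rho}{\rho_{\rm F}}&=4\int_0^\infty y^3f\,dy=\frac43\int_0^1y\,du=\frac43\int_0^\infty u\,dy=\frac49\int_0^1\frac{u\,du}{y^2f}\nonumber\\
&\le\frac49\int_0^1\left[\frac{u}{(1-u)^{2/3}}+\frac{1}{\beta(1-u)^{1/3}}\right]du=1+\frac{2H_*}{\Gamma_\phi}\;.
\label{eq:energy}
\end{align}
Only a lower bound on $z$ was used. Hence the result also holds if $y^2H$ varies during the decay, with $H_*$ taken as its largest value. Number conservation further gives
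\begin{equation}
4\int_0^\infty y^2\,|y-1|\,\bigl|f-\theta(1-y)\bigr|\,dy=\frac{\rho}{\rho_{\rm F}}-1\;,
\end{equation}
so the spectrum converges to a sharp Fermi sphere as $H_*/\Gamma_\phi\to0$.

Now choose the initial charge so that Eq.~(\ref{eq:budget}) is saturated. The present value $x_{\rm F}$ of the Fermi radius obeys $x_{\rm F}^4\rho/\rho_{\rm F}=X^4$, and the number density is
\begin{equation}
\frac{n_{\nu_{1{\rm R}}}}{n_0}=\frac{x_{\rm F}^3}{3I_2}\ge\kappa\,\DN^{3/4}\left(1+\frac{2H_*}{\Gamma_\phi}\right)^{-3/4},\qquad
\kappa\equiv\frac{(8I_3)^{3/4}}{3I_2}=3.236\;.
\label{eq:density}
\end{equation}

For example, take $M=30~{\rm MeV}$, $g=10^{-8}$ and $\DN=0.107$. The decay ends at a temperature $M/(2X)\approx10~{\rm MeV}$, well before neutrino decoupling. There $H_*\approx4.6\times10^{-23}~{\rm GeV}$, while $\Gamma_\phi\approx3.0\times10^{-20}~{\rm GeV}$. The last factor in Eq.~(\ref{eq:density}) exceeds $0.997$, and $n_{\nu_{1{\rm R}}}\approx34~{\rm cm}^{-3}$.

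The narrow-resonance approximation behind Eq.~(\ref{eq:LZ}) is very accurate for these parameters. The relative width of a crossing is the larger of $\sqrt{H/M}$ and $g|\phi|/M=g\sqrt u/(8\sqrt3\,\pi y^{3/2})$. For $y>0.01$, both this width and the relative change of $u$ across it are below $10^{-6}$. The remaining modes hold at most $10^{-6}$ of the neutrinos. Neutrinos that have left the resonance have $p<M/2$, so two of them cannot recombine into $\phi$. Their scattering rate, at most of order $g^4M$, is far below $H_*$.

The result does not depend on a perfectly circular orbit. An elliptic one contains a second component proportional to $e^{+iMt}$, with $\epsilon$ antiparticles per particle. By the same calculation it fills an antineutrino sphere of radius $\epsilon^{1/3}k_{\rm F}$. For $\Gamma_\phi\gg H_*$ this multiplies the density at fixed $\DN$ by $(1+\epsilon^{4/3})^{-3/4}$, which is $0.97$ for $\epsilon=0.1$. Likewise, a loss of coherence that limited $f$ to $1/2$ would cost only a factor $2^{-1/4}=0.84$.

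\section{Capture Rates}

On unpolarized tritium, a left-helical or right-helical neutrino $\nu_i$ of speed $v_i$ has $\sigma v_i=w_i\,\overline\sigma\,(1\pm v_i)$, respectively. Here $w_i=|U_{ei}|^2$ and $\overline\sigma\approx3.8\times10^{-45}~{\rm cm}^2$, and Dirac antineutrinos are not captured~\cite{Long}. We use the central values~\cite{NuFit}
\[
(w_1,w_2,w_3)=(0.677,\,0.301,\,0.022)\;,\quad \Delta m^2_{21}=7.49\times10^{-5}~{\rm eV}^2\;,\quad |\Delta m^2_{31}|\approx2.5\times10^{-3}~{\rm eV}^2\;.
\]
Put $\mu_i=m_i/T_\nu$, so that $v_i(x)=x/\sqrt{x^2+\mu_i^2}$. For $N_{\rm T}$ tritium nuclei, $\Gamma_0=N_{\rm T}\overline\sigma n_0$ and
\begin{equation}
\frac{\Gamma_{\rm D}}{\Gamma_0}=1+V+R\;,\quad
V=\sum_i\frac{w_i}{I_2}\int_0^\infty x^2v_i\,f_{\rm FD}\,dx\;,\quad
R=\sum_i\frac{w_i}{I_2}\int_0^\infty x^2(1-v_i)\,f_i\,dx\;.
\end{equation}
The term $V$ is the known velocity correction to the standard rate~\cite{Roulet}, and $R$ is the right-handed contribution. The Majorana rate is $2\Gamma_0$ for all masses, because the velocity terms of the two helicities cancel.

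We maximize $R$ under Eq.~(\ref{eq:budget}) with the bathtub principle~\cite{Lieb}, which generalizes the Pauli bound for a single species used in Ref.~\cite{Bondarenko}. For any $\lambda>0$, the function $w_i[1-v_i(x)]-\lambda x$ is strictly decreasing. Let $x_i(\lambda)$ be its zero, with $x_i=0$ if $m_i=0$. Using first the energy constraint and then $0\le f_i\le1$, we obtain
\begin{align}
I_2R&\le\frac{\lambda X^4}{4}+\sum_i\int_0^\infty x^2\left[w_i(1-v_i)-\lambda x\right]f_i\,dx\nonumber\\
&\le\frac{\lambda X^4}{4}+\sum_i\int_0^{x_i}x^2\left[w_i(1-v_i)-\lambda x\right]dx\;.
\label{eq:dual}
\end{align}
For $m_i>0$, $x_i(\lambda)$ falls continuously from infinity to zero as $\lambda$ grows. There is thus a unique $\lambda$ for which
\begin{equation}
w_i\,[1-v_i(x_i)]=\lambda x_i\;,\qquad x_1^4+x_2^4+x_3^4=X^4\;.
\label{eq:radii}
\end{equation}
For this $\lambda$, both inequalities in Eq.~(\ref{eq:dual}) are equalities if and only if $f_i=\theta(x_i-x)$ and $\bar f_i=0$ almost everywhere. The optimal population is therefore unique, and carrying out the integral gives
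\begin{equation}
\boxed{\;R_{\max}=\frac{1}{3I_2}\sum_iw_i\left[x_i^3+(2\mu_i^2-x_i^2)\sqrt{x_i^2+\mu_i^2}-2\mu_i^3\right].}
\label{eq:main}
\end{equation}
Three copies of the condensate of Section~2, one for each $\nu_{i{\rm R}}$ and with charges matched to $x_i$, approach this value as $H_*/\Gamma_\phi\to0$.

Since $1-v_i$ grows with $\mu_i$, so does $R_{\max}$. In the non-relativistic limit, Eq.~(\ref{eq:radii}) gives $x_i=Xw_i/W$ with $W=(\sum_iw_i^4)^{1/4}=0.6835$. For all masses we thus have
\begin{equation}
R\le\kappa\left(\sum_i|U_{ei}|^8\right)^{1/4}\DN^{3/4}=2.21\,\DN^{3/4}\;,
\label{eq:NR}
\end{equation}
and the coefficient cannot be lowered. In this limit a single condensate coupled to $\nu_{1{\rm R}}$ already gives $w_1/W=99\%$ of the maximum.

Table~\ref{tab} compares these results with earlier ones at equal $\DN$. Relative to Ref.~\cite{Chen}, removing the antineutrinos gains a factor $2^{3/4}=1.68$, and the optimal choice of flavor gains $3^{3/4}W=1.56$. Imposing $f_i=\bar f_i$ halves the available energy, which gives the third row. A right-handed excess above $1.32\,\DN^{3/4}$ would therefore reveal a neutrino--antineutrino asymmetry.

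\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
Right-handed population & $R/\DN^{3/4}$ & $\DN=0.53$ & $\DN=0.107$\\
\hline
Thermal, six equal states~\cite{Zhang,Zhou} & $3^{-3/4}=0.44$ & $5.1$ & $4.3$\\
Degenerate, six equal states~\cite{Chen,Huang} & $6^{-3/4}\kappa=0.84$ & $6.1$ & $4.6$\\
Maximum with $f_i=\bar f_i$ & $2^{-3/4}\kappa W=1.32$ & $7.3$ & $5.0$\\
One condensate, $\nu_{1{\rm R}}$ only & $\kappa w_1=2.19$ & $9.4$ & $5.6$\\
Absolute maximum & $\kappa W=2.21$ & $9.5$ & $5.7$\\
\hline
\end{tabular}
\caption{The right-handed contribution for non-relativistic neutrinos. The last two columns give $\Gamma_{\rm D}$ in ${\rm yr}^{-1}$ for $\Gamma_0=4~{\rm yr}^{-1}$, to be compared with $\Gamma_{\rm M}=8~{\rm yr}^{-1}$.}
\label{tab}
\end{table}

Most of the gain survives for small masses. Take $\DN=0.107$ and the normal ordering with $m_1=3~{\rm meV}$. Then $x_1=1.47$, $x_2=0.70$, $R_{\max}=0.39$ and $V=0.13$, so the rate rises from $4.5$ to $6.1~{\rm yr}^{-1}$. The single condensate gives $R=0.38$. It adds only as much mass density as a shift of $\sum_im_i$ by $0.3\,m_1\approx1~{\rm meV}$ would. For $m_1=0$ the right-helical $\nu_1$ cannot be captured, and the optimum moves to $\nu_2$. In that case $R_{\max}=0.178$, $V=0.695$ and $\Gamma_{\rm D}=1.87\,\Gamma_0$.

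We can now decide whether primordial $\nu_{\rm R}$ can imitate Majorana neutrinos. By Eq.~(\ref{eq:NR}), non-relativistic neutrinos can do so if and only if $\DN\ge0.35$. This was allowed by the limit used in Refs.~\cite{Zhang,Zhou}, although the scenarios considered then fell short of it. At the present limit, we have for both orderings and any lightest mass
\begin{equation}
\Gamma_{\rm D}<1.88\,\Gamma_0=0.94\,\Gamma_{\rm M}\qquad(\DN\le0.107)\;.
\label{eq:gap}
\end{equation}
The example with $m_1=0$ shows that the constant is sharp to better than $1\%$.

To prove Eq.~(\ref{eq:gap}), we must show $V+R<0.88$ for $X=1.485$. Since $v_i(x)$ is concave, its thermal average is at most $v_i(I_3/I_2)$, where $I_3/I_2=3.151$. For the inverted ordering, this gives $V<0.04$, while $R\le0.414$ by Eq.~(\ref{eq:NR}). For the normal ordering, $\mu_2>51.6$ and $\mu_3>290$, so $\nu_2$ and $\nu_3$ together add less than $0.019$ to $V$. Three ranges of $\mu_1$ remain.

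\begin{itemize}
\item For $\mu_1\ge3.7$, the thermal bound gives $V<0.459$. Together with $R\le0.414$, this yields $V+R<0.873$.

\item For $2.25\le\mu_1\le3.7$, it gives $V<0.571$. By monotonicity, $R$ is at most the value of Eq.~(\ref{eq:main}) at $\mu_1=3.7$ and $\mu_{2,3}\to\infty$. There $x_1=1.411$, $x_2=0.975$ and $R_{\max}<0.308$, so $V+R<0.879$.

\item For $\mu_1\le2.25$, take $\lambda=w_2/X$ in Eq.~(\ref{eq:dual}) and replace $v_{2,3}$ by zero. The first term and the $\nu_2$ term add up to $w_2X^3/3$, and the $\nu_3$ term is $w_3^4/(12\lambda^3)$. Their sum is below $0.183\,I_2$.

The function $x(1-v_1)$ peaks at $v_1=(\sqrt5-1)/2$, where it is below $0.3003\,\mu_1$. The $\nu_1$ term is therefore at most
\begin{equation}
\frac{(0.3003\,w_1\mu_1)^2}{4\lambda}\le0.0510\,\mu_1^2\;.
\end{equation}
This gain is cancelled by a loss in $V$. Indeed, with $E^2=x^2+\mu_1^2$ and $2xE\le x^2+E^2$,
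\[
1-v_1=\frac{\mu_1^2}{E(E+x)}\ge\frac{\mu_1^2}{2x^2+\frac32\mu_1^2}\;.
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}
w_1\int_0^\infty x^2(1-v_1)f_{\rm FD}\,dx\ge\frac{w_1I_1^2\,\mu_1^2}{2I_2+\frac32I_0\mu_1^2}\ge0.0516\,\mu_1^2\;.
\end{equation}
Hence $\nu_1$ contributes at most $w_1$ to $V+R$, and $V+R<0.677+0.019+0.183=0.879$.
\end{itemize}
This completes the proof of Eq.~(\ref{eq:gap}).

We close with the scope of these results. Equation~(\ref{eq:main}) is independent of the production mechanism. It also applies on top of a modified left-handed background such as that of Ref.~\cite{Akita}, if $\DN$ is read as the right-handed share of the radiation. Equation~(\ref{eq:gap}) needs the standard left-handed background as well. Neither includes gravitational clustering or helicity flips. Once these are accounted for, a Dirac rate as large as the Majorana one would require physics beyond primordial $\nu_{\rm R}$, for instance new charged currents~\cite{Arteaga}, neutrino decays~\cite{Decay} or late injection of neutrinos~\cite{Bondarenko}.

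\end{document}
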